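\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\NAX}{\overline{\mathrm{NA}}(X)}
\newcommand{\sing}{\mathrm{sing}}

\title[Minimal models for K\"ahler threefolds]
{A short proof of the existence of minimal models for K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of H\"oring and Peternell that
non-uniruled compact K\"ahler threefolds have minimal models. It needs neither
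a cone theorem for K\"ahler spaces nor the deformation theory of curves.
\end{abstract}

\maketitle

\section{Introduction}

On a projective variety, a step of the minimal model program (MMP) starts from
two results: the cone theorem finds an extremal ray, and the base point free
theorem contracts it. A compact K\"ahler space may carry very few curves and
line bundles, and the usual proofs of both results break down. In dimension
three, H\"oring and Peternell \cite{HP16} nevertheless obtained the following
statement, which we reprove here.

\begin{theorem}\label{main}
Let $X$ be a normal compact K\"ahler threefold with $\Q$-factorial terminal
singularities. If $K_X$ is pseudoeffective (equivalently, if $X$ is not
uniruled), then some MMP
$$
X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_n=X'
$$
ends with a threefold $X'$ whose canonical class is nef.
\end{theorem}

The terminology is that of \cite{HP16} and is recalled in Section
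\ref{basic}. That the two hypotheses are equivalent is Brunella's theorem
\cite{Bru06}. Flips exist by Mori \cite{Mor88} and terminate by Shokurov
\cite{Sho85}, so the problem is to find an extremal ray, to contract it, and to
show that the image is K\"ahler.

Much of \cite{HP16} is devoted to a cone theorem. Its proof uses the divisorial
Zariski decomposition, deformations of curves on singular threefolds, bend and
break, and a duality theory for positive currents on singular spaces. Das and
Hacon \cite{DH23} pointed out that the contraction of a divisor onto a curve
was left incomplete in \cite{HP16}. They gave a second proof, valid for dlt
pairs, which goes through generalised pairs, pl-contractions and pl-flips.
H\"oring and Peternell then completed their own proof by a contraction theorem
for divisors fibred over a curve \cite{HP24}. Recently Hacon and Xie
\cite{HX26} constructed contractions in all dimensions, by an induction which
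involves the cone theorem, the canonical bundle formula and the MMP with
scaling.

Our point is that Theorem \ref{main} requires only \emph{one} ray at each
step, and that this ray can be obtained without knowing the shape of the cone.
Suppose that $K_X$ is not nef. Take a very general K\"ahler class $\omega$, and
scale it so that $K_X+\omega$ lies on the boundary of the K\"ahler cone. Since
curves have only countably many homology classes, the curves on which
$K_X+\omega$ vanishes, if there are any, have proportional classes. This is all
we need:

\begin{theorem}\label{contraction}
Let $X$ be as in Theorem \ref{main}, and let $\omega$ be a K\"ahler class such
that $\alpha=K_X+\omega$ is nef but not K\"ahler. Suppose that any two curves
on which $\alpha$ vanishes have proportional classes in $N_1(X)$. Then there is
a curve $\Gamma$ such that
$$
\NAX\cap\alpha^\perp=\R^+[\Gamma].
$$
This is a $K_X$-negative extremal ray. Its contraction $\varphi:X\to Y$ exists
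and is bimeromorphic, and $\alpha$ is the pull-back of a K\"ahler class on $Y$.
\end{theorem}

The proof rests on a single K\"ahler current in the class $\alpha$. By the
theorem of Collins and Tosatti \cite{CT15}, it can be chosen with poles exactly
along the union $Z$ of $X_\sing$ and of the subvarieties on which $\alpha$ has
volume zero. We use this current three times. First, it shows that a surface
$S\subset Z$ is negative on the $\alpha$-trivial curves; adjunction then shows
that either $\alpha$ vanishes on $S$, or $S$ is ruled by such curves. Second,
if $\alpha$ vanishes on $Z$, it provides the negative divisor required by
Grauert's criterion; in the ruled case we apply Fujiki's criterion to a
multiple of $S$ instead. Third, it descends to $Y$, where its poles are easily
removed, so $Y$ is K\"ahler. That the ray is extremal comes out last, as a
formal consequence.

Several ingredients are borrowed. Very general K\"ahler classes are used,
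together with the cone theorem, in \cite[Lemma 7.1]{DHP24}, and contractions
already precede the cone theorem in \cite{DH23}. The computation on a general
fibre in Proposition \ref{surface} and the passage from \cite{CT15} to
Grauert's criterion are adapted from \cite[\S7]{HP16}. Lemmas \ref{descent} and
\ref{singularities} are standard, compare \cite[\S12.1]{KM92} and
\cite[\S\S3, 8]{HP16}. The idea of extending a fibration to infinitesimal
neighbourhoods before applying Fujiki's theorem is also known
\cite{DH23,HP24,HX26}; the work closest to Lemma \ref{pencil} is \cite{HP24},
and we claim no novelty for that step. All these steps are proved below. No
result of the K\"ahler MMP is assumed: apart from standard material and
Brunella's equivalence, we quote only the four theorems of Subsection
\ref{quoted}. The cone theorem of \cite{HP16} is neither used nor reproved.

\section{Basic notions}\label{basic}

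\subsection{Classes and cones}
Complex spaces need not be reduced. Varieties are reduced and irreducible;
curves and surfaces are compact varieties. For singularities we follow
\cite{KM98}. A normal variety $X$ is \emph{$\Q$-factorial} if its Weil divisors
are $\Q$-Cartier and some reflexive power of its canonical sheaf is invertible.
Then $K_X$ is a $\Q$-line bundle, which we write additively.

Let $X$ be a normal compact variety. Define the sheaf $\sH_X$ of pluriharmonic
functions by the exact sequence
\begin{equation}\label{pluri}
0\to\R\to\sO_X\xrightarrow{\ \mathrm{Im}\ }\sH_X\to0,
\end{equation}
and put $N^1(X)=H^1(X,\sH_X)$. By \eqref{pluri} this space has finite dimension
and maps to $H^2(X,\R)$, which defines intersection numbers. By a \emph{form}
we mean a closed real $(1,1)$-form with smooth local potentials. Each class in
$N^1(X)$ is represented by a form, unique up to adding $dd^cu$ with $u$ smooth.
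A form is \emph{K\"ahler} if, in local embeddings into $\C^N$, its potentials
extend to smooth strictly plurisubharmonic (psh) functions. If $X$ is K\"ahler,
the K\"ahler classes form an open convex cone, and the classes in its closure
are called \emph{nef}. A class is \emph{pseudoeffective} if it contains a
current with psh local potentials.

The space $N_1(X)\subset N^1(X)^*$ consists of the linear forms given by real
closed currents of bidimension $(1,1)$. The positive closed currents generate a
cone whose closure is denoted by $\NAX$.

\begin{definition}
A \emph{contraction} of a $K_X$-negative extremal ray $R\subset\NAX$ is a
morphism $\varphi:X\to Y$ with connected fibres onto a normal compact K\"ahler
variety, for which $-K_X$ is $\varphi$-ample and the contracted curves are
exactly those with class in $R$. An \emph{MMP} is a sequence of divisorial
contractions of such rays and of flips of small ones.
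\end{definition}

We use the following facts freely. Terminal threefold singularities are
isolated. A variety which is projective over a compact K\"ahler space is
K\"ahler \cite{Var89}. Ampleness on a compact complex space can be tested on
the reduced irreducible components, and relative ampleness for a proper map can
be tested on the fibres. The Nakai--Moishezon criterion holds on Moishezon
varieties \cite[Thm.~3.11]{Kol90}. Finally there is the \emph{negativity lemma}
\cite[Lemma 3.39]{KM98}, \cite[Lemma 1.3]{Wan21}: if $\mu$ is a proper
bimeromorphic morphism of normal varieties and $D$ is an $\R$-Cartier divisor
such that $-D$ is $\mu$-nef and $\mu_*D\ge0$, then $D\ge0$.

\subsection{Four known theorems}\label{quoted}

A subvariety $V$ is \emph{null} for a nef class $\gamma$ if $\dim V>0$ and
$\gamma^{\dim V}\cdot V=0$. The first statement combines
\cite[Thm.~2.12]{DP04}, \cite[Thm.~1.1]{CT15} and \cite[Thm.~3.17]{Bou04}.

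\begin{theorem}\label{CT}
Let $M$ be a compact K\"ahler manifold, and let $\theta$ be a form whose class
$\gamma$ is nef with $\gamma^{\dim M}>0$. Then the union $N$ of the null
subvarieties is a proper analytic subset, and there is a K\"ahler current
$\theta+dd^c\psi$ with analytic singularities whose singular set is $N$.
\end{theorem}

Thus $\psi$ tends to $-\infty$ along $N$, and $\theta+dd^c\psi$ is a smooth
K\"ahler form on $M\setminus N$. Let $\sigma:W\to M$ be a log resolution of the
singularities of $\psi$, obtained by blowing up smooth centres over $N$. The
current pulls back to the sum of an effective $\R$-divisor and of a form which
dominates the pull-back of a K\"ahler form. Subtracting a small exceptional
divisor makes the class of this form K\"ahler, so
\begin{equation}\label{kodaira}
\sigma^*\gamma=\kappa+D,
\end{equation}
where $\kappa$ is a K\"ahler class and $D$ is an effective $\R$-divisor with
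simple normal crossing support $\sigma^{-1}(N)$ (cf.\ the proof of
\cite[Thm.~3.4]{DP04}).

\begin{theorem}[{\cite[Thm.~2]{Fuj75}}]\label{fujiki}
Let $A$ be an effective Cartier divisor on a complex space $V$, and let
$f:A\to A'$ be a proper surjective morphism. Suppose that $\sO_A(-A)$ is
$f$-ample and that $R^1f_*\sO_A(-kA)=0$ for all $k\ge1$. Then $f$ extends to a
proper morphism from $V$ onto a complex space $V'\supset A'$ which maps
$V\setminus A$ isomorphically onto $V'\setminus A'$.
\end{theorem}

\begin{theorem}\label{relative}
Let $\varphi:X\to Y$ be a proper bimeromorphic morphism of normal varieties
such that $X$ is terminal and $-K_X$ is $\varphi$-ample. Then
$R^i\varphi_*\sO_X=0$ for $i>0$, and every line bundle of degree zero on all
contracted curves is the pull-back of a line bundle on $Y$.
\end{theorem}

The first assertion is relative Kawamata--Viehweg vanishing
\cite[Thm.~3.7]{Nak87}, \cite[1-2-5]{KMM87}. The second is the base point free
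theorem for projective morphisms \cite[Thm.~3.3]{Anc87}, \cite[\S4]{Nak87},
applied locally on $Y$ to two consecutive powers of the line bundle.

\begin{theorem}\label{flips}
In Theorem \ref{relative}, suppose that $X$ is a compact threefold and that the
exceptional locus of $\varphi$ has dimension one. Then the flip exists: there
is a small bimeromorphic morphism $X^+\to Y$ from a normal terminal threefold
such that $K_{X^+}$ is a relatively ample $\Q$-line bundle. Every sequence of
such flips is finite.
\end{theorem}

For existence see \cite[(0.4.1)]{Mor88} or \cite[Thm.~1.14]{Fjn22}. Termination
holds because Shokurov's difficulty drops at each flip \cite{Sho85},
\cite[5-1-16]{KMM87}.

\section{Two criteria}

\subsection{K\"ahler classes}
The following lemma is a variant of \cite[Prop.~3.3]{DP04}.

\begin{lemma}\label{kaehler}
Let $Y$ be a normal compact threefold with isolated singularities, and let
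$B\supset Y_\sing$ be an analytic subset of dimension at most one. Let $\theta$
be a form with positive degree on every curve in $B$. Suppose that
$\theta+dd^c\psi$ is K\"ahler on $Y\setminus B$ for some smooth function $\psi$
on $Y\setminus B$ which tends to $-\infty$ along $B$. Then the class of
$\theta$ is K\"ahler.
\end{lemma}

\begin{proof}
It is enough to find a smooth function $u$ near $B$ such that $\theta+dd^cu$ is
K\"ahler. Indeed, fix a small neighbourhood $U$ of $B$, and subtract a constant
from $u$ so that $u<\psi-1$ near $\partial U$. Replace $\psi$ on $U$ by the
regularised maximum of $\psi$ and $u$. The resulting function $\psi'$ equals
$u$ near $B$, so it is smooth on $Y$, and $\theta+dd^c\psi'$ is K\"ahler.

Let $P$ be the finite set formed by $Y_\sing$ and the singular and isolated
points of $B$. As $\theta$ has local potentials, there is a smooth function
$u_0$ near $P$ with $\theta+dd^cu_0$ K\"ahler. On the normalisation of a curve
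in $B$, the form $\theta$ is cohomologous to a positive form plus small
positive Dirac masses at the points over $P$. Hence there is a smooth function
$v$ on $B\setminus P$, tending to $-\infty$ at $P$, with
$\theta|_{B\setminus P}+dd^cv>0$. Taking a regularised maximum on $B$ as above,
we may assume instead that $v=u_0$ near $P$. Extend $v$ to a smooth function on
$Y$ which equals $u_0$ near $P$.

Put $h=\sum_{j,k}\chi_j|f_{jk}|^2$, where the $f_{jk}$ generate the ideal of
$B$ on the members $U_j$ of a finite open cover, and $(\chi_j)$ is a
subordinate partition of unity which is locally constant near $P$. Then $h$ is
psh near $P$, and at each point of $B\setminus P$ the form $dd^ch$ is
semipositive, with kernel the tangent line of $B$. By compactness, $u=v+mh$ has
the required property for $m\gg0$.
\end{proof}

\subsection{Contractible divisors}
We use Fujiki's theorem in the following form. For constant maps $f_n$ it is
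Grauert's criterion \cite{Gra62}.

\begin{lemma}\label{blowdown}
Let $E$ be an effective Cartier divisor on a normal compact variety $V$.
Suppose that there are morphisms $f_n:nE\to\PP^1$, for $n\ge1$, such that the
connected components of the fibres of $f_n$, viewed as subsets of $V$, do not
depend on $n$. Suppose also that $-E$ is ample on these subsets. Then there is
a bimeromorphic morphism $V\to Y$ onto a normal compact variety whose fibres
are these subsets and the points of $V\setminus E$.
\end{lemma}

\begin{proof}
By relative Serre vanishing there is an $n$ such that
$R^1(f_1)_*\sO_E(-jE)=0$ for all $j\ge n$. Put $A=nE$, and let $f:A\to A'$ be
the Stein factorisation of $f_n$. The stalks of a higher direct image are the
cohomology groups of the sheaf-theoretic restrictions to the fibres, so its
vanishing depends only on the connected components of the fibres. Therefore
$R^1f_*\sO_E(-jE)=0$ for $j\ge n$. The sheaf $\sO_A(-kA)$ has a filtration with
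quotients $\sO_E(-jE)$, $kn\le j<(k+1)n$, so $R^1f_*\sO_A(-kA)=0$ for $k\ge1$.
Apply Theorem \ref{fujiki} and take the Stein factorisation of $V\to V'$.
\end{proof}

\section{Null subvarieties of K\"ahler threefolds}

\begin{assumption}
In this section and the next, $X$, $\omega$ and $\alpha=K_X+\omega$ are as in
Theorem \ref{contraction}, and ``null'' means null for $\alpha$.
\end{assumption}

A null curve $C$ satisfies $K_X\cdot C=-\omega\cdot C<0$. In particular the
classes of any two null curves are \emph{positive} multiples of each other.

\subsection{The null locus}
Let $Z$ be the union of $X_\sing$ and of all null subvarieties of $X$.

\begin{lemma}\label{null}
The set $Z$ is a proper analytic subset, and the following holds.
\begin{enumerate}
\item[a)] For every form $\theta$ representing $\alpha$ there is a smooth
function $\psi$ on $X\setminus Z$, tending to $-\infty$ along $Z$, such that
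$\theta+dd^c\psi$ is K\"ahler on $X\setminus Z$.
\item[b)] There is a resolution $\mu:W\to X$, isomorphic over $X\setminus Z$,
such that $\mu^*\alpha=\kappa+D$, where $\kappa$ is K\"ahler and $D$ is an
effective $\R$-divisor with simple normal crossing support $\mu^{-1}(Z)$.
\item[c)] We have $\dim Z\ge1$, and each irreducible component of $Z$ of
positive dimension is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu:M\to X$ be a projective resolution which is an isomorphism over the
smooth locus. Since $\nu^*K_X$ is pseudoeffective and $\nu^*\alpha$,
$\nu^*\omega$ are nef,
$$
\alpha^3=\omega^3+K_X\cdot(\alpha^2+\alpha\cdot\omega+\omega^2)>0.
$$
The fibres of $\nu$ over the finite set $X_\sing$ are connected and of positive
dimension, so the union of the null subvarieties of $\nu^*\alpha$ is
$\nu^{-1}(Z)$. Theorem \ref{CT} and \eqref{kodaira} now show that $Z$ is a
proper analytic subset, and give a) and b).

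If $Z$ were finite or empty, $\alpha$ would be K\"ahler by a) and Lemma
\ref{kaehler}. Hence $\dim Z\ge1$. A one-dimensional component of $Z$ is null
by definition. Suppose that a surface $S\subset Z$ is not null. Then its
general point lies on a null curve contained in $S$, so $S$ contains
uncountably many null curves. As $\alpha^2\cdot S>0$, the Hodge index theorem
shows that their strict transforms on a desingularisation of $S$ have negative
square. No two of them are therefore homologous. This is absurd, since integral
homology is countable.
\end{proof}

\subsection{Null surfaces}

\begin{lemma}\label{ruling}
Let $a$ be a nef $\R$-divisor class on a smooth projective surface $\hat S$
with $a^2=0$ and $K_{\hat S}\cdot a<0$. Then there is a fibration
$g:\hat S\to T$ onto a smooth curve, with general fibre $\ell\simeq\PP^1$, such
that $a$ is a positive multiple of $[\ell]$.
\end{lemma}

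\begin{proof}
By Mori's theory for projective surfaces \cite[Thms.~1.24, 1.28]{KM98}, we can
write $a=z+r[C]$, where $z$ is pseudoeffective, $r>0$, and $C$ is a
$(-1)$-curve, a fibre of a $\PP^1$-bundle, or a line in $\hat S=\PP^2$. Since
$a$ is nef and $a^2=0$, we get $a\cdot C=0$. This excludes the third case. In
the second case the Picard number is two, so $a$ is a positive multiple of
$[C]$. In the first case $a$ is the pull-back of a class with the same
properties on the blow-down of $C$, and we use induction on the Picard number.
\end{proof}

\begin{proposition}\label{surface}
Suppose that $Z$ contains a surface $S$. Let $\hat S\subset W$ be its strict
transform, $\pi:\hat S\to S$ the induced desingularisation, and
$a=\pi^*\alpha$.
\begin{enumerate}
\item[a)] The surface $\hat S$ is projective, and $S$ contains infinitely many
null curves.
\item[b)] Every null curve $C$ satisfies $S\cdot C<0$, and $Z\setminus S$ is
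finite.
\item[c)] If $a\ne0$, then $a$ is a positive multiple of the class of the
general fibre $\ell\simeq\PP^1$ of a fibration $g:\hat S\to T$. Moreover
$\pi^*S\cdot\ell=-1$, and $\pi$ maps a neighbourhood of $\ell$ isomorphically
onto an open subset of $S\setminus X_\sing$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class $a$ is nef, and $a^2=0$ by Lemma \ref{null},c). Let $c>0$ be the
coefficient of $\hat S$ in $D$, and put $D'=D-c\mu^*S$. Then $\mu_*D'\ge0$, and
the class $-D'=\kappa-\mu^*(\alpha-cS)$ is $\mu$-nef. By the negativity lemma
$D'$ is effective, and it does not contain $\hat S$. Hence
$a-c\pi^*S=\kappa|_{\hat S}+D'|_{\hat S}$ is the sum of a K\"ahler class and an
effective class. It follows that
\begin{equation}\label{negative}
\pi^*S\cdot b<0\quad\text{for every nef class $b\ne0$ on $\hat S$ with }
a\cdot b=0.
\end{equation}

\emph{1st case: $a=0$.} Then $(\pi^*K_X)^2=\omega^2\cdot S>0$, so $\hat S$ is
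projective \cite[IV.6.2]{BHPV04}. All curves in $S$ are null. By
\eqref{negative}, $S$ is negative on the image of a general hyperplane section
of $\hat S$.

\emph{2nd case: $a\ne0$.} Away from finitely many points, $S$ is a hypersurface
in a manifold. Adjunction and the conductor formula therefore give
$$
K_{\hat S}=\pi^*(K_X+S)-\Delta
$$
for a $\Q$-divisor $\Delta$ with the following property: its components not
contracted by $\pi$ have positive coefficients, and they are exactly the curves
mapping onto curves of $S_\sing$. Since $a$ is nef and vanishes on the curves
contracted by $\pi$, we have $\Delta\cdot a\ge0$. Moreover
$\pi^*K_X\cdot a=-\pi^*\omega\cdot a\le0$, and $\pi^*S\cdot a<0$ by
\eqref{negative}. Thus $K_{\hat S}\cdot a<0$. In particular
$H^0(\hat S,K_{\hat S})=0$, so the K\"ahler surface $\hat S$ is projective and
$a$ is an $\R$-divisor class. Lemma \ref{ruling} gives the fibration $g$.

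The curves contracted by $\pi$ have $a$-degree zero, so they lie in fibres of
$g$. Hence a general fibre $\ell$ meets neither these curves nor
$\pi^{-1}(X_\sing)$. Consider the equality
$$
-2=K_{\hat S}\cdot\ell=\pi^*K_X\cdot\ell+\pi^*S\cdot\ell-\Delta\cdot\ell.
$$
The first two terms on the right are integers, because $\pi(\ell)$ avoids
$X_\sing$. They are negative, because $\pi(\ell)$ is a null curve and by
\eqref{negative}. As $\Delta\cdot\ell\ge0$, both equal $-1$, and
$\Delta\cdot\ell=0$. Therefore $\pi^{-1}(S_\sing)$ also lies in finitely many
fibres of $g$. By Zariski's main theorem, $\pi$ is an isomorphism over a
neighbourhood of $\pi(\ell)$ for general $\ell$. This proves c).

In both cases we have proved a) and found a null curve on which $S$ is
negative. By proportionality, $S$ is negative on all null curves, so it
contains them all. By a), any other surface in $Z$ would share infinitely many
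curves with $S$, which is impossible. Now b) follows from Lemma \ref{null},c).
\end{proof}

By Lemma \ref{null},c) and Proposition \ref{surface},a), null curves exist. We
fix one and call it $\Gamma$.

\section{Contraction of the null locus}

\subsection{Construction of the morphism}

\begin{lemma}\label{pencil}
In the situation of Proposition \ref{surface},c), let $m>0$ be such that $A=mS$
is Cartier. Then there is a morphism $f:A\to\PP^1$ which contracts exactly the
null curves.
\end{lemma}

\begin{proof}
Let $U\subset\hat S$ be the preimage of a small disc centred at $g(\ell)$, with
coordinate $t$. We identify $U$ with an open subset of $S\setminus X_\sing$. On
$U$ the sheaf $\sO_A$ has a filtration whose quotients are the line bundles
$\sO_U(-kS)$, $0\le k<m$. These have degree $k\ge0$ on the fibres of the
$\PP^1$-bundle $g|_U$, so their first cohomology vanishes. Hence $t$ lifts to a
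section $\tilde t\in H^0(U,\sO_A)$.

Multiplication by $\tilde t$ is injective on each quotient of the filtration.
Thus $\tilde t=0$ defines a Cartier divisor $H$ on $A$ with support $\ell$, and
$\sO_H$ has a filtration with quotients $\sO_{\PP^1}(k)$, $0\le k<m$. In
particular $H^1(H,\sO_H)=0$. Since $H$ is principal near its support, we have
exact sequences
$$
0\to\sO_A((j-1)H)\to\sO_A(jH)\to\sO_H\to0.
$$
We conclude as in the classical proof of the Nakai--Moishezon criterion. The
maps $H^1(A,\sO_A((j-1)H))\to H^1(A,\sO_A(jH))$ are surjections of
finite-dimensional spaces, hence bijections for $j\gg0$. For such $j$ the
section $1$ of $\sO_H$ lifts to a section of $\sO_A(jH)$. Together with the
canonical section it defines a morphism $f:A\to\PP^1$ having $jH$ as a fibre.
The fibres of $f\circ\pi$ have class $j[\ell]$, a positive multiple of
$\pi^*\alpha$. So $f$ contracts a curve of $S$ if and only if this curve is
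null.
\end{proof}

\begin{proposition}\label{morphism}
There is a bimeromorphic morphism $\varphi:X\to Y$ onto a normal compact
threefold which contracts exactly the null curves, and whose exceptional locus
is the union of the positive-dimensional components of $Z$. Moreover $-K_X$ is
$\varphi$-ample.
\end{proposition}

\begin{proof}
\emph{1st case: $\dim Z=1$, or $Z$ contains a surface $S$ with $a=0$.} Every
curve in $Z$ is then null. A component $D_i$ of $D$ is equal to $\hat S$, or is
mapped by $\mu$ to a point or to a null curve. In each case
$\mu^*\alpha|_{D_i}=0$, so $-D|_{D_i}=\kappa|_{D_i}$ is K\"ahler. This remains
true if we perturb the coefficients of $D$ to positive rational numbers.
Clearing denominators and applying Kodaira's theorem, we get an effective
divisor $E$ with support $\mu^{-1}(Z)$ on which $-E$ is ample. Lemma
\ref{blowdown}, with constant maps $f_n$, gives a morphism $W\to Y$ contracting
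each connected component of $E$ to a point. It is constant on the fibres of
$\mu$, and $X$ is normal, so it induces $\varphi:X\to Y$.

\emph{2nd case: $Z$ contains a surface $S$ with $a\ne0$.} Let $E$ be a Cartier
multiple of $S$, and let $f_n:nE\to\PP^1$ be given by Lemma \ref{pencil}. The
fibres of $f_n$ have pure dimension one. Hence two points lie in the same
connected component of a fibre if and only if a chain of null curves joins
them, a condition independent of $n$. By Proposition \ref{surface},b), $-E$ is
ample on the fibres. Lemma \ref{blowdown} gives $\varphi$, which maps $S$ onto
a curve.

In both cases, let $V$ be a subvariety of positive dimension in a fibre of
$\varphi$. Then $V$ has a projective desingularisation on which $\alpha$
vanishes. So $V$ is Moishezon, and
$(-K_X)^{\dim V}\cdot V=\omega^{\dim V}\cdot V>0$. By the Nakai--Moishezon
criterion, $-K_X$ is ample on every fibre.
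\end{proof}

\subsection{The image of the contraction}
Theorem \ref{relative} now applies to $\varphi$. Note that a class which
vanishes on $\Gamma$ vanishes on all contracted curves.

\begin{lemma}\label{descent}
Every $\beta\in N^1(X)$ with $\beta\cdot\Gamma=0$ belongs to $\varphi^*N^1(Y)$.
\end{lemma}

\begin{proof}
Let $F=\varphi^{-1}(y)$ be a fibre. We claim that $H_2(F,\Q)$ is spanned by
curves. This is clear if $\dim F\le1$. Otherwise $F=S$ is the only non-trivial
fibre. Since $R^2\varphi_*\sO_X=0$, the exponential sequence shows that any
$\xi\in H^2(F,\Z)=(R^2\varphi_*\Z)_y$ is the Chern class of a line bundle
defined near $F$. If $\xi$ vanishes on all curves in $F$, this line bundle is a
pull-back by Theorem \ref{relative}, so $\xi=0$. The claim follows.

Consequently $\beta$ maps to zero in $H^0(Y,R^2\varphi_*\R)$. By \eqref{pluri}
and the vanishing of $R^1\varphi_*\sO_X$, the sheaf $R^1\varphi_*\sH_X$ injects
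into $R^2\varphi_*\R$. So $\beta$ maps to zero in $H^0(Y,R^1\varphi_*\sH_X)$,
and by the Leray spectral sequence it comes from $H^1(Y,\varphi_*\sH_X)$.
Finally $\varphi_*\sH_X=\sH_Y$, as for any proper bimeromorphic morphism of
normal spaces \cite[Lemma 4.6.1]{BG13}.
\end{proof}

Put $X^+=Y$ if $\varphi$ is divisorial. If $\varphi$ is small, let $X^+$ be its
flip (Theorem \ref{flips}).

\begin{lemma}\label{singularities}
The threefold $X^+$ is $\Q$-factorial and terminal, and $K_{X^+}$ is
pseudoeffective.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ contracts the surface $S$. Let $L$ be $K_X$, or the
strict transform of a Weil divisor $G$ on $Y$. Choose $r\in\Q$ with
$(L-rS)\cdot\Gamma=0$. By Theorem \ref{relative}, a multiple of $L-rS$ descends
to a line bundle on $Y$. This agrees with the same multiple of $K_Y$, or of
$G$, outside $\varphi(S)$, hence everywhere by reflexivity. So $Y$ is
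$\Q$-factorial. Moreover $K_X=\varphi^*K_Y+rS$ with
$r=(K_X\cdot\Gamma)/(S\cdot\Gamma)>0$, so $Y$ is terminal.

Suppose that $\varphi$ is small; then $X^+$ is terminal and $K_{X^+}$ is a
$\Q$-line bundle. Let $L$ be the strict transform on $X$ of a Weil divisor $G$
on $X^+$, and choose $r\in\Q$ with $(L-rK_X)\cdot\Gamma=0$. A multiple of
$L-rK_X$ descends to $Y$. Its pull-back to $X^+$ agrees in codimension one with
the same multiple of $G-rK_{X^+}$. So $G$ is $\Q$-Cartier.

In both cases, the complement of an analytic set of codimension at least two in
$X^+$ is isomorphic to an open subset of $X$. There a multiple of $K_{X^+}$
carries a metric with psh weights. Since $X^+$ is normal, these weights extend
as psh functions across the missing set \cite{GR56}.
\end{proof}

\section{Running the MMP -- Proof of Theorems \ref{main} and \ref{contraction}}

\begin{proof}[Proof of Theorem \ref{contraction}]
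Let $\varphi:X\to Y$ be the morphism of Proposition \ref{morphism}. By Lemma
\ref{descent} we have $\alpha=\varphi^*\alpha_Y$ with $\alpha_Y\in N^1(Y)$.

\emph{Step 1. The class $\alpha_Y$ is K\"ahler.} We apply Lemma \ref{kaehler}
to $B=\varphi(Z)$ and a form $\theta$ representing $\alpha_Y$. The space
$Y\setminus B\simeq X\setminus Z$ is smooth, and Lemma \ref{null},a), applied
to $\varphi^*\theta$, provides the function $\psi$. If $B$ is finite, nothing
else has to be checked. Otherwise $\varphi$ contracts a surface $S$ onto the
only curve in $B$. Then $Y$ is terminal by Lemma \ref{singularities}, so its
singularities are isolated. Let $C\subset S$ be the image of a general
hyperplane section of $\hat S$. Then
$\alpha_Y\cdot\varphi_*C=\alpha\cdot C>0$, so $\alpha_Y$ has positive degree on
$\varphi(S)$. Thus Lemma \ref{kaehler} applies.

\emph{Step 2. The ray is extremal.} As $\alpha$ is nef, $\NAX\cap\alpha^\perp$
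is a face of $\NAX$, and it contains $[\Gamma]$. Let $z$ belong to this face,
and let $\gamma\in N^1(Y)$. For small $\varepsilon>0$ the classes
$\alpha_Y\pm\varepsilon\gamma$ are K\"ahler, so their pull-backs contain
semipositive forms. Hence
$$
\pm\varepsilon\,\varphi^*\gamma\cdot z
=\varphi^*(\alpha_Y\pm\varepsilon\gamma)\cdot z\ge0,
$$
that is, $\varphi^*\gamma\cdot z=0$. By Lemma \ref{descent}, $z$ vanishes on
the hyperplane $\Gamma^\perp\subset N^1(X)$, so it is a multiple of $[\Gamma]$.
The factor is non-negative because $\omega\cdot z\ge0$. Thus the face is the
ray $\R^+[\Gamma]$. It is $K_X$-negative, and $\varphi$ is its contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ is terminal, $K_X$ is pseudoeffective if and only if the canonical
bundle of a K\"ahler resolution is. By \cite{Bru06} this holds if and only if
$X$ is not uniruled.

\emph{Step 1. Choice of a ray.} Suppose that $K_X$ is not nef. Let $C,C'$ be
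$K_X$-negative curves whose classes are not proportional. Then the linear form
$$
\lambda_{C,C'}(\eta)=(K_X\cdot C)(\eta\cdot C')-(K_X\cdot C')(\eta\cdot C)
$$
on $N^1(X)$ is not zero. It depends only on the classes of $C$ and $C'$ in the
countable group $H_2(X,\Z)$. As the K\"ahler cone is open, it contains a class
$\omega$ on which none of these linear forms vanishes. The number
$$
\inf\{s>0\mid K_X+s\omega\text{ is K\"ahler}\}
$$
is finite, and it is positive because $K_X$ is not nef. Rescaling $\omega$, we
may assume that it equals $1$. Then $\alpha=K_X+\omega$ is nef but not
K\"ahler. If $\alpha$ vanishes on two curves $C,C'$, then $K_X$ and $-\omega$
have the same degrees on them. So both curves are $K_X$-negative and
$\lambda_{C,C'}(\omega)=0$, which forces their classes to be proportional.

Theorem \ref{contraction} now gives the contraction $\varphi:X\to Y$ of a
$K_X$-negative extremal ray, and hence a step $X\dashrightarrow X^+$ of the
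MMP. The threefold $X^+$ is K\"ahler, being equal to $Y$ or projective over it.
By Lemma \ref{singularities} it satisfies all the hypotheses of the theorem. We
repeat the construction, with a new class $\omega$ each time, as long as the
canonical class is not nef.

\emph{Step 2. The process stops.} Suppose that $X\dashrightarrow X_n$ involves
$k$ divisorial contractions. No step extracts a divisor, so the contracted
divisors have distinct strict transforms $S_1,\dots,S_k$ on $X$. We claim that
their classes in $N^1(X)$ are linearly independent. Indeed, let $p:V\to X$ and
$q:V\to X_n$ be a common resolution. If the class of $\sum r_iS_i$ is zero,
then $G=p^*(\sum r_iS_i)$ is numerically trivial and $q_*G=0$. The negativity
lemma, applied to $\pm G$, gives $G=0$, so all $r_i$ vanish.

Thus there are at most $\dim N^1(X)$ divisorial contractions. By Theorem
\ref{flips} there is no infinite sequence of flips. Hence $K_{X_n}$ is nef for
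some $n$.
\end{proof}

\end{document}
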